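# Criterion and Asymptotic Laws for the Escape from Chaotic Synchronization in Velocity–Curvature Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** The velocity–curvature symbols of the driven member of two unidirectionally coupled logistic maps are studied analytically. For any mixing logistic map and any coupling $0<\gamma<1$, it is proved that every analytic arc not mapped into the diagonal produces term T3 (two descents in succession), which the free map forbids. For the fully chaotic map, T3 is shown to have positive frequency on almost every trajectory exactly when $0<\gamma<1/2$. As $\delta=1/2-\gamma\to0$, the frequency of every word is determined up to $O(\delta)$. It differs from the free value by an explicit rational multiple of $\pi^{-2}\delta\ln(1/\delta)$. In particular, the frequency of T3 is $\frac{8}{3\pi^2}\delta\ln(1/\delta)+O(\delta)$, whereas that of the transition T3 → T3 is exactly of order $\delta$.

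Symbolic analysis describes a discrete dynamical system through the words that its trajectories spell in a finite alphabet. In the approach of Makarenko [1], the letters (terms) of a sequence $\{y_k\}$ are fixed by its velocity and curvature. With zero tolerance parameters, only the signs of

$$\alpha_k=y_{k+1}-y_k,\qquad \varphi_k=\alpha_{k+1}-\alpha_k \tag{1}$$

matter, and the nondegenerate terms are as follows:

| | T3N | T3P | T5N | T5P | T6 | T7 |
|---|---|---|---|---|---|---|
| $\alpha_k,\ \alpha_{k+1}$ | $-,-$ | $-,-$ | $+,+$ | $+,+$ | $+,-$ | $-,+$ |
| $\varphi_k$ | $-$ | $+$ | $-$ | $+$ | $-$ | $+$ |

Term T3 is the union of T3N and T3P. In [1], this alphabet was applied to the system

$$x_{k+1}=4\lambda x_k(1-x_k),\qquad y_{k+1}=4\lambda z_k(1-z_k),\qquad z_k=(1-\gamma)y_k+\gamma x_k. \tag{2}$$

Computations at $\lambda=0.95$ showed T3 and T5P in $\{y_k\}$ only for $0<\gamma<0.35$, that is, between zero coupling and the onset of identical synchronization. Later, the fraction of coinciding terms of the two subsystems was studied as a measure of synchronism (see [2]).

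The absence of two successive descents in the free logistic map is the simplest forbidden ordinal pattern [3]. Jalan, Atay, and Jost [4] proposed using this pattern at one node as a test for synchronization of a network, and supported the test by simulations.

The transition itself has been analyzed by Pikovsky and Grassberger [5]. Cencini and Torcini [6] emphasized that the fully chaotic logistic map is a special case, because fluctuations of its finite-time Lyapunov exponent vanish. For two mutually coupled maps they observed numerically a mean error proportional to the distance from the threshold. For system (2) with $\lambda=1$, the transverse exponent is $\ln 2(1-\gamma)$, so the familiar linear threshold is $\gamma=1/2$.

These studies leave the following points open:

  i. Synchronization obviously excludes T3. The converse rests on simulations, and it is not clear why an attractor off the diagonal cannot avoid T3.

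  ii. A simulation cannot distinguish an absent word from a very rare one.

  iii. No law is given for the frequencies of terms and transitions near the threshold.

  iv. These frequencies have not been related quantitatively to the synchronization error.

To address them, let us set $X=4\lambda(x-\frac12)$, $Y=4\lambda(y-\frac12)$, $E=Y-X$, and $a=1-\gamma$. The terms do not change, and (2) becomes

$$X'=f(X)=c-X^2,\qquad E'=-aE(2X+aE),\qquad c=4\lambda^2-2\lambda. \tag{3}$$

We take $1<c\le2$ and work in the forward invariant square $I^2$, where $I=[c-c^2,c]$. The positive fixed point of $f$ is denoted by $p$. We call $f$ *mixing* if every interval in $I$ has an image equal to $I$. This is the regime of single-band chaos, and it holds at $\lambda=1$.

On the diagonal $E=0$ we have

$$\alpha_k=f(X_k)-X_k,\qquad \varphi_k=\alpha_k\,(X_k^2-X_k-c-1). \tag{4}$$

A descent requires $X_k>p$, and then $X_{k+1}<p$. Hence T3 is absent. At $\lambda=0.95$ ($c=1.71$) the bracket in (4) is negative on $I$, so T5P is absent too. The first result is a converse.

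**Theorem 1.** *Let $f$ be mixing and $0<\gamma<1$. Let $\Gamma\subset I^2$ be the graph of a real-analytic function of $X$ on an interval, and suppose that no iterate of $\Gamma$ lies in the diagonal. Then each of T3N, T3P, T5N, T5P occurs in the driven sequence of some point of $\Gamma$. Consequently, each has positive probability under every invariant measure whose support contains such an arc.*

For $\lambda=1$, no hypothesis on the attractor is needed. Let $\Delta^W$ denote the frequency of a word $W$ in $\{y_k\}$. Every estimate of a time average below is asserted for both its upper and its lower limit. Degenerate terms are ignored: for $\gamma>0$ and $k\ge1$, $y_k$ is a polynomial of degree $2^k$ in $x_0$, so they occur for only countably many $x_0$.

**Theorem 2.** *Let $\lambda=1$. For every $y_0\in[0,1]$ and almost every $x_0$:*

*(a) if $0<\gamma<1/2$, both T3N and T3P have positive frequency;*

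*(b) if $\gamma=1/2$, T3 has zero frequency;*

*(c) if $\gamma=0$ or $\gamma>1/2$, T3 occurs only finitely often.*

*Moreover, if $\gamma=1/2$ and $x_0$ has the invariant density $1/\pi\sqrt{x(1-x)}$, then the probability of T3 at step $k$ is $\frac{4}{3\pi^2}\frac{\ln k}{k}+O(1/k)$.*

The coefficients in the next theorem are defined as follows. For $\lambda=1$ we have $f(X)=2-X^2$ and $p=1$. Let $W$ consist of $n$ terms. Take a point $\xi$ with $f^n(\xi)=1$, let $j$ be the first time at which $f^j(\xi)=1$, and put $D_k=(f^k)'(\xi)$. For real $u,e$, define a word $W_\xi(u,e)$ by giving $\alpha_k,\varphi_k$ their signs on the free trajectory of $\xi$ when $k<j$, and the signs of

$$-D_k(3u+2^{1-k}e),\qquad D_k(9u+2^{2-k}e), \tag{5}$$

respectively, when $k\ge j$. Set

$$\kappa_W=\frac12\sum_{f^n(\xi)=1}\ \sum_{e=\pm1}\int_{-\infty}^{\infty}\Big(\mathbf 1\{W_\xi(u,e)=W\}-\mathbf 1\{W_\xi(u,0)=W\}\Big)\,du. \tag{6}$$

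This is a finite sum of rational lengths. Let $\Delta_0^W$ be the probability of $W$ for the free map with its invariant density.

**Theorem 3.** *Let $\lambda=1$, let $\delta=1/2-\gamma>0$ be small, and put*

$$M=\frac{16}{\pi^2}\,\delta\ln\frac1\delta .$$

*For every $y_0$ and almost every $x_0$, the following hold, with constants independent of $\delta$, $x_0$, and $y_0$.*

*(a) For every word $W$,*

$$\Delta^W=\Delta_0^W+\kappa_WM+O(\delta). \tag{7}$$

*For single terms the coefficients are*

| $W$ | T3N | T3P | T5N | T5P | T6 | T7 |
|---|---|---|---|---|---|---|
| $\kappa_W$ | 1/9 | 1/18 | 1/18 | 1/9 | −1/6 | −1/6 |

*For transitions (from row to column) they are*

| | T3N | T3P | T5N | T5P | T6 | T7 |
|---|---|---|---|---|---|---|
| **T3N** | 0 | 0 | 0 | 0 | 0 | 1/9 |
| **T3P** | 0 | 0 | 0 | 0 | 0 | 1/18 |
| **T5N** | 0 | 0 | 1/36 | 1/18 | −1/36 | 0 |
| **T5P** | 0 | 0 | 0 | 0 | 1/9 | 0 |
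| **T6** | 1/9 | 1/18 | 0 | 0 | 0 | −1/3 |
| **T7** | 0 | 0 | 1/36 | 1/18 | −1/4 | 0 |

*(b) The time average of $|x_k-y_k|$ is $M+O(\delta)$. The fraction of steps at which the terms of $\{x_k\}$ and $\{y_k\}$ differ is $\big(1+\frac{2}{13-2\sqrt{13}}\big)M+O(\delta)$.*

*(c) For each $n\ge2$ and all sufficiently small $\delta$, the frequency of $n$ successive terms T3 lies between $\delta/C_n$ and $C_n\delta$, for some constant $C_n$.*

Let us begin with Theorem 1. Mixing implies that the critical point $0$ is not periodic. It also implies that $-p$ is interior to $I$, since otherwise $f$ would interchange $[c-c^2,p]$ and $[p,c]$. The following lemma shows that a short piece of an arc meeting the diagonal is stretched along the diagonal.

**Lemma 1.** *Let $f$ be mixing, $0<\gamma<1$, and $\eta>0$. Let an arc in $I^2$ be given near $X_*$ by a Lipschitz function $E_0(X)$ with $E_0(X_*)=0$. Suppose that $J\ni X_*$ is a sufficiently short interval and $n$ is the first time at which $f^n(J)=I$. Then $|E_k|\le\eta$ for $0\le k\le n$ on all trajectories starting on the arc over $J$.*

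*Proof.* Let $\ell_k$ be the length of $f^k(J)$ and $\beta_k$ the maximum of $|X|$ on it. Put $r_k=\ell_k/\beta_k\le2$ and $\chi_k=\max|E_k|/\ell_k$. Always $\ell_{k+1}\ge\ell_k\beta_k/2$, and $\ell_{k+1}=\ell_k(2\beta_k-\ell_k)$ if $r_k<1$. Therefore (3) gives

$$\chi_{k+1}\le4\chi_k(1+\chi_k),\qquad\text{and}\qquad \chi_{k+1}\le a\chi_k\frac{2+\chi_kr_k}{2-r_k}\quad\text{if } r_k<1. \tag{8}$$

Choose $r\in(0,1)$ with $\vartheta=a(2+r)/(2-r)<1$, and choose $N$ with $8\vartheta^{N-1}\le1$. Call step $k$ exceptional if $r_k>r$. While $\chi_k\le1$, an exceptional step multiplies $\chi_k$ by at most 8, and any other step multiplies it by at most $\vartheta$.

At an exceptional step, $f^k(J)$ lies within $\ell_k/r$ of $0$. Since $0$ is not periodic, there is $\ell_*\in(0,|I|)$ such that exceptional steps with $\ell_k\le\ell_*$ are at least $N$ apart. Thus, if $\chi_{k_0}\le1/8$, then $\chi_k\le8\chi_{k_0}$ from time $k_0$ up to and including the first time that $\ell_k>\ell_*$. By mixing and compactness, the image equals $I$ after a bounded number of further steps. Each of these multiplies the error by at most 4.

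It remains to make $\chi_{k_0}$ small. The Lipschitz condition bounds $\chi_0$. As $|J|\to0$, we have $r_k\to0$ for each fixed $k$, except for at most one $k$, at which $f^k(X_*)=0$. Hence (8) gives $\limsup_{|J|\to0}\chi_k\le Ca^k$. Choose first $k_0$ large and then $J$ short. The errors before time $k_0$ also tend to zero with $|J|$. ∎

*Proof of Theorem 1.* If $f^n(J)=I$, then $f^n$ maps some subinterval of $J$ monotonically onto $I$: whenever an image contains $0$, keep its longer side. So an iterate of any subarc of $\Gamma$ contains a graph over $I$, continuous on $I$ and analytic in its interior. By hypothesis, $E$ has isolated zeros in the interior of each such graph.

*Step 1: some such graph meets the diagonal over an interior point.* Take one graph, and twice replace it by the image of its part over $[0,c]$. Suppose that none of the three error functions has an interior zero. For the first two graphs, the factor $2X+aE=(1+\gamma)X+aY$ in (3) then has no zero in $(0,c)$. It is positive at $X=c$, hence throughout $(0,c)$. So the sign of $E$ alternates, and $E<0$ on one of the first two graphs. For that graph the factor is negative at $X=0$, a contradiction.

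*Step 2: for every $\eta>0$ there is a graph over a fixed neighborhood of $p$ with $|E|\le\eta$ and $E(p)\ne0$.* Step 1 and Lemma 1 give a graph over $I$ with $|E|\le\eta$. Suppose that $E(p)=0$ on it.

Let $h(X)=\sqrt{c-X}$. The nested intervals $h^n(I)$ shrink to $p$, because the two points of the 2-cycle of $f$ have product $1-c<0$. Apply Lemma 1 at $X_*=p$ with $J=h^n(I)$. The points $h^j(-p)$, $j\ge1$, are bounded below by a positive constant, tend to $p$, and differ from $p$. For large $n$ the error at $h^n(-p)$ is therefore nonzero. By (3), it stays nonzero during the next $n$ steps, since it remains small.

We obtain a graph over $I$ with arbitrarily small error and $E(-p)\ne0$. The image of its part over $X\le0$ is the required graph. One more iteration reverses the sign of $E(p)$, so both signs are available.

*Step 3: such graphs produce the four terms.* Put $m=2p$ and $u=X-p$. Near $(u,E)=(0,0)$,

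$$Y_k-p=(-m)^ku+(-am)^kE+O(u^2+E^2),\qquad k=0,1,2.$$

Fix $v\in(a,1)$ and consider the line $u=-\omega E$, where $\omega=v(1+am)/(1+m)$. On it,

$$\alpha_0=-(1+am)(1-v)E+O(E^2),\qquad \alpha_1=-(1+am)\,m(v-a)E+O(E^2).$$

For small $E\ne0$, both velocities have the sign of $-E$. The limiting ratio $\alpha_1/\alpha_0=m(v-a)/(1-v)$ takes every positive value as $v$ varies. Hence each of the four terms occurs on an initial segment of one of these rays.

Take a graph from Step 2 with $E(p)>0$. The function $u+\omega E$ is positive at $u=0$ and, for small $\eta$, negative at a fixed $u<0$. It therefore vanishes at some $u<0$, where $0<E\le\eta$. This gives T3N or T3P, according to the choice of $v$. The case $E(p)<0$ gives T5N and T5P in the same way.

Finally, each term is defined by an open condition, and the support of an invariant measure is forward invariant. This proves the last assertion. ∎

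From now on $\lambda=1$. Following the idea of iterating unstable curves [7], let us pass from points to curves. Let $\mathcal B$ be the set of entire functions of exponential type at most 1 that take values in $[-2,2]$ on the real axis. These functions satisfy $|g(t+i\tau)|\le2\cosh\tau$ [8, Sec. 6.2], and $\mathcal B$ is compact under locally uniform convergence. A function $g\in\mathcal B$ represents the curve $X=-2\cos t$, $Y=g(t)$. The diagonal is $g_*=-2\cos t$.

System (3) acts on $\mathcal B$ by the two continuous maps

$$\Phi_bg(t)=2-\big(ag(\theta)-2\gamma\cos\theta\big)^2,\qquad \theta=t/2+\pi b,\quad b=0,1. \tag{9}$$

For $0<\gamma<1$, the equality $\Phi_bg=g_*$ forces $g=g_*$. Indeed, the only other possibility is $ag=2(1+\gamma)\cos t$, which violates $|g|\le2$.

Let $t_0$ be uniform on $[0,2\pi)$, let $b_1,b_2,\dots$ be the binary digits of $t_0/2\pi$, and put $t_k=2^kt_0\bmod2\pi$. Then $X_0=-2\cos t_0$ has the invariant density, and

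$$X_k=-2\cos t_k,\qquad Y_k=g_k(t_k),\qquad g_0\equiv Y_0,\quad g_{k+1}=\Phi_{b_{k+1}}g_k .$$

Thus $\{g_k\}$ is a Markov chain, and $t_k$ is uniform and independent of $g_k$. After $N$ steps, a curve $g$ becomes

$$(\Phi_0^Ng)(t+2\pi l),\qquad l\text{ uniform on }\{0,\dots,2^N-1\}. \tag{10}$$

For $g\in\mathcal B$, put

$$E(t)=g(t)+2\cos t,\qquad G(t)=\frac{iE(t)}{2\sin t},\qquad w_j=\tfrac12|E(\pi j)|\in[0,2].$$

The function $G$ is uniformly bounded outside fixed small discs around the points $\pi j$. Since $|g|\le2$ on the real axis, its residue at $\pi j$ is $iw_j$. Integration over large squares gives the classical interpolation formula (cf. [9])

$$G(t)-G(t')=i\sum_jw_j\Big(\frac1{t-\pi j}-\frac1{t'-\pi j}\Big),\qquad \operatorname{Re}G(t+i\tau)=\sum_j\frac{w_j\tau}{(t-\pi j)^2+\tau^2}, \tag{11}$$

with $t$ and $\tau$ real in the second identity. If all $w_j$ vanish, then $g-g_*$ is a real multiple of $\sin t$, and the bound on $g$ gives $g=g_*$. For any other $g$, the function $G$ maps the upper half-plane into the open right half-plane.

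Write $G(i)=V+i\varepsilon$ and $\rho=|G(i)|$, so that $V=\sum_jw_j/(1+\pi^2j^2)$. Taking $t'=i$ in (11) yields

$$E(t)=2\varepsilon\sin t+O(V)\quad(t\in\mathbb C,\ |t|\le8),\qquad G(t+i)=i\varepsilon+O(V)\quad(0\le t\le2\pi). \tag{12}$$

In particular, $E$ and $dE/dt$ are $O(\rho)$ on $[0,2\pi]$. The number $\varepsilon$ plays the role of a phase shift between the subsystems.

Equation (3) gives the function $\tilde G$ associated with $\Phi_bg$:

$$\tilde G(t)=G(\theta)\big(2a+ia^2G(\theta)\tan\theta\big),\qquad\theta=t/2+\pi b. \tag{13}$$

Call a probability law on $\mathcal B$ an *$s$-law* if it is invariant under the shift $t\to t+2\pi$ and, almost surely, $G(t+i\tau)\to s$ as $\tau\to\infty$ for all real $t$. For a constant $g$ this limit is 1, and $\tan\theta\to i$ in (13). Hence, by (10) and periodicity, $g_k$ has an $s_k$-law, where

$$s_0=1,\qquad s_{k+1}=\psi(s_k),\qquad\psi(s)=2as-a^2s^2. \tag{14}$$

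Below, $\langle\cdot\rangle$ denotes the mean over $g$ and over an independent uniform $t\in[0,2\pi)$. The next lemma adapts the conjugate-function arguments of M. Riesz, Calderón, and Zygmund [10, Ch. VII].

**Lemma 2.** *For an $s$-law with $0<s\le1$, put $A=\langle w_0^{3/4}+w_1^{3/4}\rangle$. Then, with absolute constants,*

$$\langle w_0+w_1\rangle=2s,\qquad\langle V+\rho^{3/2}+\rho^2\rangle\le Cs,\qquad\langle|\varepsilon|\rangle=\frac2\pi s\ln\frac1s+O(s+A). \tag{15}$$

*After one step of the chain, $A$ is replaced by*

$$\tilde A\le\tfrac12(4a)^{3/4}A+Cs. \tag{16}$$

*Proof.* Let $H$ be holomorphic in the right half-plane and continuous on its closure. The mean of $H(G(\cdot))$ over $g$ is bounded, holomorphic, and $2\pi$-periodic for $\tau>1/2$, and it tends to $H(s)$ as $\tau\to\infty$. By Cauchy's theorem,

$$\langle H(G(t+i))\rangle=H(s). \tag{17}$$

Write $G(t+i)=P+iQ$. The choice $H(z)=z$ gives $\langle P\rangle=s$. By (11) and shift invariance, $\langle w_0+w_1\rangle=2s$ and $\langle V\rangle\le Cs$.

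In the right half-plane,

$$|z|^{3/2}\le C(\operatorname{Re}z)^{3/2}-2\operatorname{Re}z^{3/2},$$

as is seen by considering $|\arg z|\ge4\pi/9$ and $|\arg z|<4\pi/9$ separately. Since $P$ is bounded, (17) with $H(z)=z^{3/2}$ gives $\langle|G(t+i)|^{3/2}\rangle\le Cs$. By (12), $\langle\rho^{3/2}\rangle\le Cs$. Since $\rho$ is bounded, also $\langle\rho^2\rangle\le Cs$.

Now take $H(z)=z\ln z$. The real part of (17), with $G=G(t+i)$, reads

$$\langle Q\arg G\rangle=s\ln(1/s)+\langle P\ln|G|\rangle .$$

We have $0\le\frac\pi2|Q|-Q\arg G\le P$ and $-CP^{3/4}\le P\ln P\le P\ln|G|\le CP$. The function $w^{3/4}$ is subadditive and $\sum_j(1+j^2)^{-3/4}<\infty$, so (11) gives $\langle P^{3/4}\rangle\le CA$. Finally, $Q=\varepsilon+O(V)$ by (12). This proves (15).

The new weight $w_0$ comes from $\theta=\pi b$, and by (3) it is at most $4aw_b$. The new weight $w_1$ comes from $\theta=\pi/2+\pi b$, where $X=0$, and it equals $a^2E(\theta)^2/2=O(\rho^2)$. Averaging the $3/4$ powers gives (16). ∎

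Let us next express the probabilities of words through $\varepsilon$. Let $\Pi_W(g)$ be the fraction of $t\in[0,2\pi)$ for which the driven sequence starting at $(-2\cos t,g(t))$ begins with $W$.

**Lemma 3.** *Uniformly in $g\in\mathcal B$ and $0\le\delta\le0.1$,*

$$\Pi_W(g)=\Delta_0^W+\kappa_W\frac{|\varepsilon|}\pi+O(V+\rho^2+\delta\rho). \tag{18}$$

*This remains true if the inequalities defining $W$ are made nonstrict. With the same error, the mean of $|x-y|$ on the curve is $|\varepsilon|/\pi$, and the fraction of $t$ for which the initial terms of the two subsystems differ is $\big(1+\frac2{13-2\sqrt{13}}\big)|\varepsilon|/\pi$.*

*Proof.* We may assume that $\rho$ is small, since otherwise the estimates are trivial. A word of $n$ terms is determined by the signs of $\alpha_0,\dots,\alpha_n$ and $\varphi_0,\dots,\varphi_{n-1}$, which are polynomials in $X$, $E$, and $a$. On the diagonal, (4) becomes

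$$\alpha_k=(2+X_k)(1-X_k),\qquad\varphi_k=\alpha_k(X_k^2-X_k-3).$$

Their zeros are the finitely many points $\xi$ whose trajectories reach $-2$, $1$, or $q=(1-\sqrt{13})/2$ in the relevant time. The point $q$ is not preperiodic, because its algebraic conjugate exceeds 2 and escapes to infinity. So the three cases are disjoint, and $q$ is visited at most once. Outside fixed small neighborhoods of the points $\xi$, the signs on the curve agree with those on the diagonal.

*Points reaching $-2$.* Near the corner $X=Y=-2$, put $u=X+2\ge0$ and $v=Y+2\ge0$. Up to quadratic terms,

$$\alpha_0=(4a-1)v+4\gamma u,\qquad\varphi_0=(4a-1)\alpha_0+12\gamma u .$$

Both are positive in a punctured neighborhood of the corner, on or off the diagonal. The signs before arrival at the corner are nonzero at $\xi$. Thus the word is locally constant, apart from finitely many $t$, and these points contribute nothing.

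*Points reaching $1$ or $q$.* Their trajectories avoid $0$ and $\pm2$, so the zeros are simple in $X$. Each $\xi$ corresponds to two values of $t$. By (12), the errors there are $e+O(V)$, with $e=\pm2|\varepsilon\sin t|$, one of each sign. Also $dE/dX=O(\rho)$ nearby. At $a=1/2$, the linearized trajectory is

$$Y_k=f^k(\xi)+D_k(u+2^{-k}e),\qquad u=X-\xi. \tag{19}$$

By the implicit function theorem, each polynomial vanishing at $\xi$ has exactly one nearby zero on each of the two branches of the curve. This zero lies within $O(V+\rho^2+\delta\rho)$ of the one computed from (19).

The density of $dt/2\pi$ with respect to $X$ is $1/(4\pi|\sin t|)$ on each branch, and the displacements of the zeros are proportional to $|e|$. So each branch contributes $|\varepsilon|/2\pi$ times the integral in (6), with $e=1$ for one branch and $e=-1$ for the other.

For a point reaching $q$, only one polynomial vanishes. Its displacement is odd in $e$, and the two contributions cancel. For a point reaching $1$ at time $j$, we have $D_{k+1}=-2D_k$ for $k\ge j$, and (19) gives exactly the forms (5). This proves (18). The strict and nonstrict conditions differ at only finitely many $t$.

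The mean of $|x-y|=|E|/4$ follows directly from (12). For the mismatch of terms, the displacements add instead of cancelling. With $|e|=1$, the mismatch intervals at $\xi=1$ and $\xi=-1$ have lengths $2/3$ and $1/3$ by (5). At $\xi=q$ we have $D_1=\sqrt{13}-1$ and $D_2=4\sqrt{13}-16$. Thus $\varphi_0=(2\sqrt{13}-13)u-2e$, and the length is $2/(13-2\sqrt{13})$. ∎

It remains to pass from ensembles to individual trajectories. The main difficulty is to exclude that a typical trajectory spends a positive fraction of some long time intervals arbitrarily close to the diagonal. This is done by a drift argument of Foster–Lyapunov type [11].

**Lemma 4.** *Let $0<\gamma<1/2$. Almost surely, every limit point of the empirical measures of $(g_k,t_k)$ has the form $\mu\times dt/2\pi$, where $\mu$ is stationary for the chain and is an $s$-law with*

$$s=\frac{1-2\gamma}{(1-\gamma)^2}.$$

*Proof. Step 1: product form and stationarity* (as in [12]). Let $F$ be continuous on $\mathcal B$, and fix a binary word of length $N$. The variables

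$$F(g_k)\big(\mathbf 1\{b_{k+1}\dots b_{k+N}\text{ is this word}\}-2^{-N}\big)$$

are bounded martingale differences along each residue class of $k$ modulo $N$. Their averages therefore tend to zero almost surely. A countable dense set of functions $F$ gives the product form. The functions $F\circ\Phi_b$ with $N=1$ then give stationarity.

By (10), $\mu$ differs from its shift by $O(2^{-N})$ in total variation for every $N$. So it is shift invariant.

*Step 2: the limit of $G$.* By Birkhoff's theorem, the averages of $G(t+i)$ over $[-T,T]$ converge $\mu$-almost surely to some $\sigma(g)$. Since $G$ is the Poisson integral of these values, $G(t+i\tau)\to\sigma$ as $\tau\to\infty$. By (13), the law of $\sigma$ is invariant under $\psi$.

The number $\zeta=1-\sigma=-\lim g(i\tau)/(2\cosh\tau)$ lies in the closed unit disc, and it evolves by $\zeta\to(\gamma+a\zeta)^2$. This map sends every point of the closed disc except $1$ into the open disc. By the Schwarz lemma, all these points converge to the interior fixed point $\gamma^2/a^2=1-s$. Hence $\sigma\in\{0,s\}$ almost surely.

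On the shift-invariant event $\sigma=0$, the argument for (17) with $H(z)=z$ gives $\langle\operatorname{Re}G\rangle=0$, so $g=g_*$. It remains to show that $\mu\{g_*\}=0$.

*Step 3: repulsion from the diagonal.* Put $L=-\ln\rho$. This function is continuous with values in $(-\infty,\infty]$, and it is infinite only at $g_*$. The Schwarz–Pick inequality gives

$$|(\ln G)'(t+i\tau)|\le1/\tau. \tag{20}$$

The second factor in (13), taken at $t=i$, is continuous on the compact set $\mathcal B$. It never vanishes, since it equals $2a$ at $g_*$ and $\Phi_bg\ne g_*$ otherwise. Together with (20), this shows that one step changes $L$ by at most a constant $B$.

After $N$ steps, (13) gives

$$\rho=\big|G\big((2\pi l+i)/2^N\big)\big|\,\big((2a)^N+o(1)\big)\quad\text{as }g\to g_*,$$

with $l$ as in (10). Let $S(\tau)$ be the mean of $\ln|G(t+i\tau)|$ over $0\le t\le2\pi$. By (20), the mean over $l$ of the logarithm of the first factor is within $2\pi$ of $S(2^{-N})$, and $S(1)$ is within $2\pi$ of $\ln|G(i)|$. The Cauchy–Riemann equations and $|\arg G|\le\pi/2$ give $|S'(\tau)|\le1/2$.

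Thus the mean increment of $L$ over $N$ steps is at most $-N\ln2a+4\pi+1+o(1)$. Since $2a>1$, we can fix $N$ and $L_0$ so that it is at most $-1$ whenever $L\ge L_0$.

For an integer $\Lambda\ge L_0$, put $U=\max(L-\Lambda,0)$. Its mean increment over $N$ steps is at most $-1$ if $L>\Lambda+NB$, at most $NB$ if $|L-\Lambda|\le NB$, and zero otherwise. Since $U\ge0$ and its increments are bounded, the strong law for martingales shows that the time averages of these mean increments have a nonnegative lower limit. Hence, almost surely, every limit law satisfies

$$\mu\{g_*\}\le\mu\{L>\Lambda+NB\}\le NB\,\mu\{|L-\Lambda|\le NB\}.$$

Here the set in the middle is open and the set on the right is closed. The right side tends to zero as $\Lambda\to\infty$. ∎

*Proof of Theorem 2.* (a) Choose a subsequence realizing the lower frequency of T3N, along which the empirical measures converge. The image $\nu$ of the limit under $(g,t)\mapsto(-2\cos t,g(t))$ is an invariant measure of (3).

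By Lemma 4, the support of $\mu$ contains some $g\ne g_*$. The support of $\nu$ then contains the arc given by $g$ over $0<t<\pi$. No iterate of this arc lies in the diagonal, since $\Phi_0^kg\ne g_*$. By Theorem 1, the open set defining T3N has positive $\nu$-measure, so the lower frequency is positive. The same argument applies to T3P.

(b) For $a=1/2$, (14) gives $1/s_{k+1}=1/s_k+1/(4-s_k)$. Hence $s_k=4/k+O(k^{-2}\ln k)$. Inequality (16) reads $A_{k+1}\le2^{-1/4}A_k+Cs_k$, so $A_k=O(s_k)$. We use $\kappa_{\rm T3}=1/6$, which is computed in the next proof. By (15) and (18), the probability of T3 at step $k$ is

$$\frac1{3\pi^2}s_k\ln\frac1{s_k}+O(s_k),$$

which is the stated formula. These probabilities divided by $k$ are summable. Kronecker's lemma therefore gives zero frequency almost surely.

(c) For $\gamma=0$ the driven map is free, and for $\gamma=1$ we have $y_k=x_k$ when $k\ge1$. For $1/2<\gamma<1$, (12), (14), and (15) give $\langle E_k^2\rangle\le C(2a)^k$. So $E_k=o(k^{-5})$ almost surely.

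The probability that $|X_{k+1}-X_k|<k^{-4}$ is $O(k^{-2})$. By the Borel–Cantelli lemma, the velocities of the two subsystems eventually have the same signs, and T3 no longer occurs. ∎

*Proof of Theorem 3.* Let $\delta\le0.1$, and let $\mu$ be any limit law from Lemma 4. Then $s=8\delta+O(\delta^2)$. Since $(4a)^3\le2.4^3<2^4$, stationarity and (16) give $A\le Cs$. By (15),

$$\langle|\varepsilon|\rangle/\pi=M+O(\delta),\qquad\langle V+\rho^2+\delta\rho\rangle=O(\delta).$$

Now average Lemma 3 over $\mu$. Using strict inequalities for lower limits and nonstrict ones for upper limits, we obtain (7) and part (b).

To evaluate the tables, take $n=2$, so that $\xi=\pm1$ or $\xi=\pm\sqrt3$. At $\xi=\pm\sqrt3$ only one sign varies, and the contributions cancel. For the other two points, (5) gives the following words as $u$ increases (the letter T is omitted):

| $\xi$ | $e$ | break points | successive words |
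|---|---|---|---|
| 1 | 0 | $0$ | 6·7, 7·6 |
| 1 | 1 | $-\frac23,-\frac49,-\frac13,-\frac29,-\frac16$ | 6·7, 3N·7, 3P·7, 7·5P, 7·5N, 7·6 |
| 1 | −1 | $\frac16,\frac29,\frac13,\frac49,\frac23$ | 6·7, 6·3P, 6·3N, 5N·6, 5P·6, 7·6 |
| −1 | 0 | $0$ | 5N·6, 6·7 |
| −1 | 1 | $-\frac13,-\frac29,-\frac16$ | 5N·6, 6·3N, 6·3P, 6·7 |
| −1 | −1 | $\frac16,\frac29,\frac13$ | 5N·6, 5N·5N, 5N·5P, 6·7 |

Formula (6) now yields the table of transitions. Its row sums give the table of terms.

For the upper bound in (c), note that the signs of $D_k$ alternate for $k\ge j$, while $3u+2^{1-k}e$ changes sign at most once. The velocities before time $j$ are those of a free trajectory, and the last of them is positive. Hence $W_\xi(u,e)$ contains at most one T3. Every word with two terms T3 therefore has $\Delta_0^W=\kappa_W=0$, and its frequency is $O(\delta)$ by (7).

For the lower bound, recall that $\langle w_0+w_1\rangle=2s$ and $A\le Cs$. Weights smaller than $\eta$ contribute at most $\eta^{1/4}Cs$ to the first mean. So, for a fixed small $\eta$, the compact set $\mathcal K=\{g:\max(w_0,w_1)\ge\eta\}$ has $\mu(\mathcal K)\ge s/4$.

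We claim that, at $\gamma=1/2$, every curve in $\mathcal K$ produces arbitrarily long runs of descents. Return to the variables of (2), and put $v=1-y$. Then

$$v_{k+1}=(x_k-v_k)^2 .$$

A curve in $\mathcal K$ contains a point with $x=0$, $y>0$, or a point with $x=1$, $y<1$. The second is mapped to a point of the first kind. So the curve or its image contains points with $x_0>0$ arbitrarily small and $v_0$ bounded away from 1.

While $v_k>x_k$, we have $v_{k+1}\le v_k^2$. Hence $v_k\le x_k$ after $O(\ln\ln(1/x_0))$ steps, at which time $x_k$ is still arbitrarily small. From then on, as long as $x_k\le1/4$,

$$v_{k+1}\le x_k^2\le x_{k+1},\qquad v_{k+2}\ge(3x_k-x_k^2)^2>v_{k+1}.$$

Thus $y$ decreases strictly for as many steps as desired, which proves the claim.

Strict inequalities persist under small changes of $g$, $t$, and $\gamma$. By compactness of $\mathcal K$, there are $k_0$ and $c_0>0$ with the following property. For all small $\delta$ and all $g\in\mathcal K$, a fraction at least $c_0$ of the values of $t$ produces $n$ successive terms T3 starting by time $k_0$. By stationarity, the probability of this word is at least $c_0s/(4(k_0+1))$, which is of order $\delta$. The word is defined by an open condition, so the same bound holds for its lower frequency. ∎

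Thus, the connection between term T3 and the loss of identical synchronization, found numerically in [1, 4], has been proved for system (2) with $\lambda=1$ over the whole range of coupling. Near the threshold, every word obeys the explicit law (7). To leading order, T3N is twice as frequent as T3P, and the mean synchronization error is six times the frequency of T3. The error can therefore be read from the symbols of the driven subsystem alone.

For $\lambda<1$, Theorem 1 identifies the mechanism by which T3 arises, and by which T5P arises at $\lambda=0.95$. It is a single slip in the alternation of velocities near the fixed point $p$. In this range, mixing and the presence of an analytic arc in the attractor are hypotheses. They are not verified here for $\lambda=0.95$, and the numerical thresholds reported in [1] are not derived. In particular, the persistence of T3 → T3 up to the threshold in Theorem 3(c) uses the fixed point $x=0$, which lies in the driving attractor only at $\lambda=1$. It does not conflict with the earlier disappearance of this transition observed in [1].

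Natural next steps are to obtain the analog of (7) for $\lambda<1$ and to decide whether the upper and lower frequencies, shown here to agree within $O(\delta)$, are equal.
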